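\documentclass[12pt]{amsart}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\CC}{\mathcal C}
\newcommand{\ve}{\varepsilon}
\newcommand{\ts}{\mathsf t}
\newcommand{\q}{\mathbf q}

\begin{document}

\title[The limiting case of the fractional CKN inequality]{The limiting case of the fractional Caffarelli-Kohn-Nirenberg inequality in all dimensions, and its symmetry threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the behavior of all extremals of the fractional Caffarelli-Kohn-Nirenberg inequality as the exponent $p$ tends to infinity, in every dimension and with no assumption on the weights or on symmetry. The limit is a weighted Onofri inequality, the Beckner-Onofri inequality, or a one-dimensional inequality, according to two explicit parameters. We also prove that, for large $p$, a single real-analytic hypersurface separates symmetry from symmetry breaking, and we compute its leading term.
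\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $n\ge1$, and take parameters
\begin{equation}\label{param}
0<\gamma<\frac n2,\qquad 2<p<\frac{2n}{n-2\gamma},\qquad h<c_{\rm H}:=4^\gamma\frac{\Gamma(\frac{n+2\gamma}4)^2}{\Gamma(\frac{n-2\gamma}4)^2}.
\end{equation}
The numbers $\delta:=\frac n2-\gamma$ and $\sigma:=\frac np-\delta$ are then positive. In its Hardy form, the fractional Caffarelli-Kohn-Nirenberg (CKN) inequality reads
\begin{equation}\label{CKN}
S\Big(\int_{\R^n}\frac{|\tilde u|^p}{|x|^{\sigma p}}\,dx\Big)^{2/p}\le Q[\tilde u]:=\int_{\R^n}|(-\Delta)^{\gamma/2}\tilde u|^2\,dx-h\int_{\R^n}\frac{\tilde u^2}{|x|^{2\gamma}}\,dx,\qquad \tilde u\in\dot H^\gamma(\R^n).
\end{equation}
We write $E[\tilde u]$ for the associated quotient and $S=\inf E$. Minimizers of $E$ are called extremals. Let $\alpha$ be the largest solution in $(-2\gamma,\delta)$ of
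\[
h=4^\gamma\frac{\Gamma(\frac{n-\alpha}2)\Gamma(\gamma+\frac\alpha2)}{\Gamma(\frac\alpha2)\Gamma(\delta-\frac\alpha2)},
\]
with $\alpha=-\infty$ if there is none, and put $\beta=\alpha+\sigma$ and $u=|x|^\alpha\tilde u$. When $\gamma<1$ there is exactly one solution. In that case the ground state representation \cite{FLS,DGK} turns \eqref{CKN} into
\[
\Big(\int_{\R^n}\frac{|u|^p}{|x|^{\beta p}}\,dx\Big)^{2/p}\le C\int_{\R^n}\int_{\R^n}\frac{(u(x)-u(y))^2}{|x-y|^{n+2\gamma}|x|^\alpha|y|^\alpha}\,dx\,dy .
\]

We study the limit $p\to\infty$, which forces $\gamma\to n/2$. It is governed by the two quantities
\[
b:=\beta p\in[-\infty,n),\qquad \tau:=\frac{b}{\sigma}.
\]

Let us recall the earlier work. For $\alpha=\beta=0$, the limit is the Beckner-Onofri inequality \cite{Be,CL}. Dolbeault, Esteban and Tarantello \cite{DET} obtained weighted Onofri inequalities from the classical CKN inequality in the plane, where radial extremals are explicit. The result closest to ours is due to Gonz\'alez, Hyder and S\'aez \cite[Theorem 1.3]{GHS}. For $n=1$, $\alpha>0$, $\lim b\in[0,1)$ and even extremals, they prove that $p(u-1)$ converges locally, along a subsequence, to a solution of a singular Liouville equation, and they deduce a weighted Onofri inequality. They expect an analogue for $n=2$ \cite[Remark 1.6]{GHS}.

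The symmetry of extremals is completely understood in the classical case \cite{FS,DEL}. For $\gamma<1$, extremals are radial if $\alpha\ge0$ \cite{GS,ADG}. Symmetry persists for some $\alpha<0$ \cite{MN,DGK} and fails for others \cite{ADG,MN}. Ao, DelaTorre and Gonz\'alez \cite{ADG} expect the two regions to be separated by a curve of Felli-Schneider type. (For $n=1$, radial means even.)

We now introduce the limit objects. For $0\le b<n$ there is exactly one continuous radial function $\eta_b$ such that $\eta_b+2(n-b)\log(1+|x|)$ is bounded and
\begin{equation}\label{eta}
\eta_b(x)=2(n-b)\int_{\R^n}\log\frac{|y|}{|x-y|}\,dm_b(y),\qquad dm_b=\frac{|x|^{-b}e^{\eta_b}\,dx}{\int|y|^{-b}e^{\eta_b}\,dy},\qquad m_b(B_1)=\frac12 .
\end{equation}
It solves $(-\Delta)^{n/2}\eta_b=\kappa_bm_b$, where $\kappa_b:=2^n\pi^{n/2}\Gamma(\frac n2)(n-b)$. One has $\eta_0=-n\log(1+|x|^2)$, and $\eta_b$ is also explicit for $n\le2$. For $n\geq3$, existence is due to \cite{HMM}, and uniqueness is treated in the recent paper \cite{LLWY}. Both facts are reproved below. Set
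\begin{gather*}
\mathcal D_b(v):=\frac1{2\kappa_b}\int_{\R^n}|(-\Delta)^{n/4}v|^2\,dx+\int v\,dm_b-\log\int e^v\,dm_b,\\
\tau_n:=n\big(\psi(n)-\psi(\tfrac n2+1)\big),\qquad \Upsilon(w):=nw\int_0^1\frac{1-s^{n/2}}{1+ws}\,ds,
\end{gather*}
where $\psi=\Gamma'/\Gamma$. The function $\Upsilon$ is a bijection of $[0,\infty)$ with $\Upsilon'>0$.

\begin{theorem}\label{main}
Let $n\ge1$. Take any sequence of parameters satisfying \eqref{param} such that, as $\ve\downarrow0$,
\[
p_\ve\to\infty,\qquad b_\ve\to\bar b\in[-\infty,n],\qquad\tau_\ve\to\bar\tau\in[-\infty,\infty].
\]
Let $\tilde u_\ve$ be arbitrary extremals, and put $\mathcal E_\ve(\phi):=\frac{p_\ve}2\log\big(E_\ve[\tilde u_\ve+\phi/p_\ve]/S_\ve\big)\ge0$. After suitable dilations, orthogonal transformations and multiplications by constants, the following holds for the whole sequence.
\begin{enumerate}
\item[(i)] Suppose $\bar b<n$ and $\bar\tau>-\infty$, so that $\bar b\ge0$. Let $z\in[0,\infty)e_1$ be given by $\Upsilon(|z|^2)=(\tau_n-\bar\tau)_+$. In particular $z=0$ if $\bar b>0$. Then
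\[
p_\ve\log u_\ve(x)-2(b_\ve-\bar b)\log\max\{1,|x|\}-\eta_{\bar b}(x-z)\to0\quad\text{uniformly in }\R^n\setminus\{0\}.
\]
Moreover $\mathcal E_\ve\big(|x|^{-\alpha_\ve}v(x-z)\big)\to\mathcal D_{\bar b}(v)$ for every $v\in C_c^\infty(\R^n)$.
\item[(ii)] Suppose $\bar\tau=-\infty$, which includes all $\bar b<0$. Then there are points $x_\ve$ with $|x_\ve|\to\infty$ such that $p_\ve(\tilde u_\ve(x_\ve+\cdot)-1)\to\eta_0$ locally uniformly. Moreover $\mathcal E_\ve(v(\cdot-x_\ve))\to\mathcal D_0(v)$ for every $v\in C_c^\infty(\R^n)$.
\item[(iii)] Suppose $\bar b=n$. Then $u_\ve^{p_\ve}(1+|x|^{n-b_\ve})^2\to1$ uniformly in $\R^n\setminus\{0\}$. Moreover, for $v\in C_c^\infty(\R)$ and $dm=ds/(4\cosh^2\frac s2)$,
\[
\mathcal E_\ve\big(|x|^{-\alpha_\ve}v((n-b_\ve)\log|x|)\big)\to\frac14\int_\R (v')^2\,ds+\int_\R v\,dm-\log\int_\R e^v\,dm .
\]
\end{enumerate}
In particular, the weighted Onofri inequality $\mathcal D_b\ge0$ is a limit of \eqref{CKN} for all $n\geq1$ and $0\le b<n$.
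\end{theorem}

Every sequence with $p_\ve\to\infty$ has a subsequence along which $b_\ve$ and $\tau_\ve$ converge, so the theorem covers all parameters. The setting of \cite{GHS} is case (i) with $n=1$ and $\alpha_\ve>0$, where $\bar\tau=+\infty$. The case $n=2$ gives the limit expected there. Our second result says exactly when the extremals are radial.

\begin{theorem}\label{sym}
There exist $p_0=p_0(n)$ and a real-analytic function $\tau_*$ near $0\in\R^2$, with $\tau_*(0,0)=\tau_n$, such that the following holds for all parameters \eqref{param} with $p\ge p_0$. If
\begin{equation}\label{threshold}
\beta p\ge\sigma\,\tau_*(1/p,\sigma),
\end{equation}
then every extremal is radial. If \eqref{threshold} fails, then no extremal is radial.
\end{theorem}

For instance, $\tau_1=2\log2-2$, $\tau_2=0$ and $\tau_4=4/3$. The change of regime at $\bar b=0$ can also be seen in the best constant.

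\begin{theorem}\label{const}
In the setting of Theorem \ref{main}, assume that $h_\ve\to0$ (which is automatic if $\bar b>-\infty$) and that $\sigma_\ve/\delta_\ve\to\chi\in[0,\infty]$. Then $p_\ve S_\ve\to\kappa_{\bar b}$ if $\bar b\ge0$, while
\[
p_\ve S_\ve\to\kappa_0\Big(1+\frac q\chi\Big)^\chi,\qquad q:=1-\frac n{n-\bar b},\qquad\text{if }\bar b<0.
\]
For $\chi=0$ and $\chi=\infty$ the last factor means $1$ and $e^q$, respectively.
\end{theorem}

\begin{remark}
Theorem \ref{sym} establishes the picture expected in \cite{ADG} for large $p$ only. Our $p_0$ is not effective, and we prove nothing about smaller exponents.
\end{remark}

The proofs rest on an expansion of the Green function on the cylinder that is analytic in the parameters. It replaces the H\"older estimates and the monotonicity of extremals used in \cite{GHS}. We borrow from \cite{GHS} the use of almost constant test functions to exclude loss of mass. The blow-up at a maximum point follows the study of large exponents in \cite{RW,AG}.

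Section \ref{s:prelim} contains the Green function expansion, and Section \ref{s:limit} treats the limit equation. Compactness is studied in Section \ref{s:comp} and the borderline case $\bar b=0$ in Section \ref{s:border}. The theorems are proved in Section \ref{s:proof}. The appendix evaluates an integral.

\section{Preliminaries}\label{s:prelim}

We usually omit the index $\ve$ and pass to subsequences without relabeling. The exponent $p$ is large, $p'=p/(p-1)$, and constants $C$ do not depend on $\ve$. We set
\[
\nu:=\delta-\alpha>0,\qquad\mu:=p\nu=n-b,\qquad\bar\mu:=n-\bar b .
\]

\subsection{An equivalent formulation}
Identify $\R^n\setminus\{0\}$ with $\CC=\R\times\Sp^{n-1}$ through $x=e^t\omega$. Norms, scalar products and integrals on $\CC$ refer to the measure $d\zeta=dx/(|\Sp^{n-1}||x|^n)$. For a kernel $F$ we write $F*f=\int F(\cdot,y)f(y)\,d\zeta(y)$. We use the kernels
\[
\ts=\Big|\log\frac{|x|}{|y|}\Big|,\quad K=\log\frac{\sqrt{|x||y|}}{|x-y|},\quad k=K+\frac\ts2,\quad g_\nu=\frac{e^{-\nu\ts}}{2\nu},\quad R_\delta=e^{-\delta\ts}\,\frac{e^{2\delta k}-1}{2\delta},
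\]
with $R_0=k$. Note that $k\ge-\log2$, that $|k|\le Ce^{-\ts}$ for $\ts\ge1$, and that $\ts e^k\le C$ for $\ts\le1$.

Put $V=|x|^\delta\tilde u=|x|^\nu u$. The formula for the Riesz potential gives
\[
Q[\tilde u]=\Lambda_\gamma\langle V,LV\rangle,\qquad L=P+c,\qquad P^{-1}=\frac{e^{2\delta K}}{2\delta}=g_\delta+R_\delta,
\]
where $\Lambda_\gamma=4^\gamma\pi^{n/2}\Gamma(\gamma)/(2\Gamma(1+\delta))$ and $c=-|\Sp^{n-1}|h/\Lambda_\gamma$. Observe that $2(n-b)\Lambda_{n/2}=\kappa_b$. On $e^{i\xi t}$ times a spherical harmonic of degree $\ell$, the operator $P$ acts by the symbol (see \cite[Section 2]{ADG})
\[
P_\ell(\xi)=\frac{4^\gamma|\Sp^{n-1}|}{\Lambda_\gamma}\,\frac{\Gamma(\frac{n-\delta+\ell+i\xi}2)\Gamma(\frac{n-\delta+\ell-i\xi}2)}{\Gamma(\frac{\delta+\ell+i\xi}2)\Gamma(\frac{\delta+\ell-i\xi}2)}.
\]
By Stirling's formula, $P_\ell(\xi)\asymp(|\xi|+\ell)^{2\gamma}$ for $|\xi|+\ell\ge1$, uniformly for small $\delta$. The condition $h<c_{\rm H}$ says that $c>-P_0(0)=-\min P$, and $P_0(0)=O(\delta^2)$. The definition of $\alpha$ says that $c=-P_0(i\nu)$.

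Let $G=L^{-1}$. By duality,
\begin{equation}\label{M}
M:=\sup_V\frac{\|V\|_p^2}{\langle V,LV\rangle}=\sup_f\frac{\langle f,G*f\rangle}{\|f\|_{p'}^2},\qquad S=\frac{\Lambda_\gamma|\Sp^{n-1}|^{-2/p}}M .
\end{equation}
The form $\langle V,LV\rangle$ is equivalent to the square of the $H^\gamma(\CC)$ norm, and $p$ is subcritical. The usual argument with translations in $t$ and the Brezis-Lieb lemma therefore gives extremals (compare \cite{ADG}). A bootstrap in the Euler-Lagrange equation shows that they are continuous and vanish as $|t|\to\infty$. Unless stated otherwise, we normalize an extremal by $V(e_1)=\max|V|=1$ and define $\lambda>0$ and $\rho$ by
\begin{equation}\label{EL}
LV=\frac\lambda p|V|^{p-2}V,\qquad\rho=\frac{|V|^p}{\int|V|^p}.
\end{equation}
The function $|V|^{p-2}V$ attains the second supremum in \eqref{M}. Testing \eqref{EL} with $V$ gives
\begin{equation}\label{basic}
\frac pM=\lambda\Big(\int|V|^p\Big)^{1-2/p},\qquad c\le\frac\lambda p .
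\end{equation}
If $\phi\in H^\gamma(\CC)$ vanishes outside $\Omega$, the second variation and the Cauchy-Schwarz inequality give
\begin{equation}\label{second}
\langle\phi,L\phi\rangle\ge\frac\lambda p\Big[(p-1)\int|V|^{p-2}\phi^2-(p-2)\frac{(\int|V|^{p-2}V\phi)^2}{\int|V|^p}\Big]\ge\frac\lambda2\,\rho(\Omega^c)\int|V|^{p-2}\phi^2,
\end{equation}
where $\rho(\Omega^c)=\int_{\Omega^c}\rho$.

\subsection{Two classical results}
Let $Y=(\omega/\cosh t,\tanh t):\CC\to\Sp^n$. For $a\in\R^{n+1}$ with $|a|<1$, consider the probability density
\[
\rho_a=C_n(\cosh t)^{-n}(1-|a|^2)^{n/2}(1-a\cdot Y)^{-n}.
\]
The measures $\rho_a\,d\zeta$ are the images of $m_0$ under translations and dilations of $\R^n$. The sharp Hardy-Littlewood-Sobolev inequality \cite{Lieb} states that, for $p>2$,
\begin{equation}\label{HLS}
\langle f,e^{2nK/p}*f\rangle\le H_p\|f\|_{p'}^2,\qquad\text{with equality for }f=\rho_a^{1/p'}.
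\end{equation}
Evaluating at $a=0$ shows that $H_p=1+O(1/p)$.

We also need the classification in \cite{Xu} (see also \cite{CY}, and \cite{DMR} for $n=1$).

\begin{theorem}[\cite{Xu}]\label{Xu}
Let $\eta\in C^1(\R^n)$ satisfy $e^\eta\in L^1$ and $\eta(x)=C_1\int\log\frac{|y|}{|x-y|}e^{\eta(y)}\,dy+C_2$ with $C_1>0$. Then $\eta(x)=\eta_0(s(x-x_0))+{\rm const}$ for some $s>0$ and $x_0\in\R^n$, and $C_1\int e^\eta=2n$.
\end{theorem}

A solution that is bounded above is H\"older continuous, hence $C^1$, so the theorem applies to it.

\subsection{The Green function}
Let $\mathcal A$ be the space of kernels $F(\ts,\omega\cdot\omega')$ with $e^{\ts/2}F(e_1,\cdot)\in L^1\cap L^2$. It is a commutative Banach algebra under composition, and the product of two elements is bounded pointwise by $Ce^{-\ts/2}$.

\begin{lemma}\label{green}
For small $\delta$ and $\nu$ we have $G=Ag_\nu+R$, where
\[
|A-1|+\sup e^{\ts/2}|R-R_\delta|\le C|\nu^2-\delta^2| .
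\]
The functions $A$ and $R\in\mathcal A$ extend holomorphically, with the same bound, to $(\delta,\nu)$ near $0\in\mathbb C^2$.
\end{lemma}

\begin{proof}
The map $\delta\mapsto R_\delta\in\mathcal A$ is holomorphic near $0$. For $F\in\mathcal A$, let $\bar F(t)$ be its spherical mean and $\hat F$ the Fourier transform of $\bar F$. Define
\[
DF=-\int_\ts^\infty\frac{\sinh\nu(s-\ts)}\nu\,\bar F(s)\,ds .
\]
The operator $D$ is bounded on $\mathcal A$ and holomorphic in $\nu$, and $|DF|\le Ce^{-\ts/2}\|F\|_{\mathcal A}$. A direct computation gives $g_\nu*F=\hat F(i\nu)g_\nu+DF$, that is, $\hat F=\hat F(i\nu)+(\xi^2+\nu^2)\widehat{DF}$.

Put $a=\nu^2-\delta^2$, $r_0=\hat R_\delta(i\nu)$, $F=R_\delta-aDR_\delta$ and $y=\xi^2+\nu^2$. Then
\[
\frac1{P_0(\xi)}=\frac1{y-a}+\hat R_\delta=\frac{1-ar_0+y\hat F}{y-a}.
\]
Taking $y=0$ gives
\begin{equation}\label{c}
c=\frac a{1-ar_0},\qquad\text{and hence}\qquad\frac1{P_0+c}=\frac{1-ar_0}{y(1+c\hat F)}+\frac{\hat F}{1+c\hat F}.
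\end{equation}
Let $T=F(1+cF)^{-1}\in\mathcal A$, so that $T=F-cF*T$. On the modes $\ell\ge1$ we have $F=P^{-1}$, so $T=G$ there. Therefore $G=(1-ar_0)g_\nu-a\,g_\nu*T+T$. The lemma follows with
\[
A=1-ar_0-a\hat T(i\nu),\qquad R-R_\delta=-aD(R_\delta+T)-cF*T.\qedhere
\]
\end{proof}

By \eqref{c}, $c$ is strictly increasing in $\nu$ for small $\nu\ge0$. So, as $p\to\infty$, either $c\to0$ and $\nu\to0$, or $c\ge c_0>0$ along a subsequence and $\bar b=-\infty$. In the first case $R\ge-Ce^{-\ts/2}$ implies $G>0$, and then $V>0$ by \eqref{M} and \eqref{EL}. The radial symbol of $L$ then satisfies
\begin{equation}\label{L0}
L_0(\xi)\le C(\xi^2+\nu^2)(1+|\xi|)^n,\qquad \frac{L_0(\xi)}{\xi^2+\nu^2}\to1\quad\text{as }(\xi,\delta,\nu)\to0 .
\end{equation}

\subsection{The dual functional}
Let $\q=(1/p,\sigma,b)$; the numbers $\delta,\nu,\mu$ are polynomials in $\q$. Put $\tilde G=2\nu G/A$. For $g\in L^\infty(\CC)$ and $\rho=e^{g-\mu|t|}$, define
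\[
\Phi(g,\q)(x)=p\int\Big[\frac{\tilde G(x,y)}{(\rho(x)\rho(y))^{1/p}}-1\Big]\rho(y)\,d\zeta(y),\qquad I(g,\q)=\frac12\int\Phi(g,\q)\,\rho .
\]
If $\int\rho=1$ and $f=\rho^{1/p'}$, then $\langle f,\tilde G*f\rangle=1+2I/p$. So if the density of an extremal has this form, it maximizes $I$ among such probability densities, and $\Phi$ is constant for it.

\begin{lemma}\label{analytic}
For $b<n$, the maps $\Phi$ (with values in $L^\infty$) and $I$ extend real-analytically to a neighborhood of each point $(g,(0,0,b))$. At $1/p=0$,
\begin{equation}\label{Phi0}
\Phi(x)=\int\Big[2\mu\Big(\frac RA-\frac\ts2\Big)-\log\rho(x)-\log\rho(y)\Big]\rho(y)\,d\zeta(y).
\end{equation}
If also $\sigma=0$ and $\int\rho=1$, then $I=-\mathcal F_\mu(\rho)$, where $\mathcal F_\mu(\rho):=\int\rho\log\rho-\mu\langle\rho,K*\rho\rangle$.
\end{lemma}

\begin{proof}
With $t=\log|x|$ and $t'=\log|y|$, the quotient in the definition of $\Phi$ equals
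\[
\Big(1+\frac{2\mu}{pA}e^{\nu\ts}R\Big)\exp\frac{\mu(|t|+|t'|-\ts)-g(x)-g(y)}p .
\]
Here $0\le|t|+|t'|-\ts\le2|t'|$. For complex $(g,\q)$ near the base point, the integrand of $\Phi$ (including the factor $p$) is therefore holomorphic and bounded by $C(1+e^{\ts/4}|R|)e^{-|t'|/C}$. The claims follow from Lemma \ref{green}.
\end{proof}

\section{Properties of the limit equation}\label{s:limit}

For $\mu>0$, let $\mathcal P_\mu$ be the set of probability densities on $\CC$ for which $\log\rho+\mu|t|$ is bounded. Consider the equation
\begin{equation}\label{MF}
\log\rho=2\mu K*\rho+{\rm const},\qquad\rho\in\mathcal P_\mu .
\end{equation}
A solution is bounded, hence uniformly H\"older continuous, and then $\log\rho$ is $C^1$ with bounded gradient on $\CC$. If $\rho\,d\zeta=m\,dx$ and $b=n-\mu$, then \eqref{MF} reads
\begin{equation}\label{MF2}
\eta:=\log(|x|^bm)=-2\mu\int\log|x-y|\,m(y)\,dy+{\rm const},
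\end{equation}
which is the equation in \eqref{eta}.

We claim no novelty for the next lemma, for which see \cite{LLWY}. The proof below adapts a transport argument of Calvez and Carrillo \cite{CC} and includes $n=1$.

\begin{lemma}\label{unique}
Two radial solutions of \eqref{MF} differ by a translation in $t$.
\end{lemma}

\begin{proof}
Let $W(t)$ be the spherical mean of $-K=\frac12\log(2\cosh t-2\omega\cdot\omega')$. Symmetrizing in $\omega\mapsto-\omega$ gives
\[
tW'(t)=\frac{t\coth t}{2|\Sp^{n-1}|}\int_{\Sp^{n-1}}\frac{\sinh^2t}{\sinh^2t+1-\omega_1^2}\,d\omega,
\]
which is positive and strictly increasing for $t>0$. So $W$ is increasing and strictly convex as a function of $\log t$.

A radial solution satisfies $\rho'=-2\mu\rho\,(W'*\rho)$, with a principal value if $n=1$. Since $W'$ is odd, this integrates to
\begin{equation}\label{flux}
\rho(r)=2\mu\iint_{s<r<t}W'(t-s)\rho(s)\rho(t)\,ds\,dt .
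\end{equation}
There is no constant of integration because both sides are integrable.

Let $\tilde\rho$ be another radial solution, and let $T$ be the increasing map that pushes $\rho$ to $\tilde\rho$. Both densities are comparable to $e^{-\mu|t|}$, so $T(t)-t$ and $\log T'$ are bounded. For $s<t$ put $x=t-s$ and $l=(T(t)-T(s))/x$. By Jensen's inequality, $\int_s^t\log T'\le x\log l$. Together with \eqref{flux}, this gives
\begin{align*}
\mathcal F_\mu(\tilde\rho)-\mathcal F_\mu(\rho)&=-\int\rho\log T'+2\mu\iint_{s<t}[W(lx)-W(x)]\rho(s)\rho(t)\\
&\ge2\mu\iint_{s<t}[W(lx)-W(x)-xW'(x)\log l]\rho(s)\rho(t)\ge0 .
\end{align*}
Exchanging $\rho$ and $\tilde\rho$ shows that equality holds. Thus $l\equiv1$.
\end{proof}

The second part of the next lemma uses a derivative of the solution as a positive supersolution, in the spirit of \cite{MN,DGK}.

\begin{lemma}\label{odd}
Let $0<\mu<n$, and let $\rho$ solve \eqref{MF} and minimize $\mathcal F_\mu$ in $\mathcal P_\mu$. Then $\rho$ is radial. Moreover, if $\phi$ is bounded, odd in $x_1$, and satisfies $\phi=2\mu\,k*(\rho\phi)$, then $\phi=0$.
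\end{lemma}

\begin{proof}
Up to an additive constant,
\[
\mathcal F_\mu(\rho)=\int m\log m\,dx+b\int m\log|x|\,dx+\mu\iint\log|x-y|\,m(x)m(y)\,dx\,dy .
\]
Since $m\asymp|x|^{-b}(1+|x|)^{-2\mu}$, the symmetric decreasing rearrangement $m^*$ is admissible. Rearrangement preserves the first term and does not increase the third. It strictly decreases the second unless $m=m^*$ \cite[Chapter 3]{LL}. Hence $m=m^*$.

Let $H=\{x_1>0\}$, let $\bar y$ be the reflection of $y$ in $\partial H$, and let $\mathcal N(x,y)=\log(|x-\bar y|/|x-y|)$, which is positive and symmetric on $H\times H$. On $H$ we have $-\partial_1m\geq0$ and
\[
|\phi|\le2\mu\int_H\mathcal N|\phi|m\,dy,\qquad-\partial_1\eta=2\mu\int_H\mathcal N\,(-\partial_1m)\,dy .
\]
The second formula follows by differentiating the potential of $\min\{m,j\}$ and letting $j\to\infty$. Iterating the equation for $\phi$ gives $|\phi|\le C_ae^{-a|t|}$ for every $a<1$. Since $|\nabla m|\le Cm/|x|$, the function $|\phi||\nabla m|$ is integrable. Multiplying the first inequality by $-\partial_1m$ and integrating, we get
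\[
\int_H|\phi|(-\partial_1m)\,dx\le\int_H|\phi|\,m\,(-\partial_1\eta)\,dx .
\]
But $-\partial_1m=-m\,\partial_1\eta+b\,m\,x_1/|x|^2$ and $b>0$. Hence $\phi=0$.
\end{proof}

\section{Compactness results}\label{s:comp}

From now on $p\to\infty$ and $b\to\bar b$. We may assume that $p\delta/n\to\theta\in[0,1]$, and we read $(y^\theta-1)/\theta$ as $\log y$ when $\theta=0$.

Fix $\varphi\in C_c^\infty(B_2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_1$. As in \cite[Section 5]{GHS}, put $\varphi_J=\frac1J\sum_{j=1}^J\varphi(2^{-j}\cdot)$. The summands have the same $\dot H^{n/2}$ norm, and their scalar products decay geometrically in the difference of the indices. Hence $\|(-\Delta)^{n/4}\varphi_J\|_{L^2}^2\le C/J$.

\begin{proposition}\label{energy}
We have $p/M\le C(1+c_+)^{\sigma/\gamma}$. If $\nu\to0$, then $p/M\le2\mu(1+o(1))$. If $\nu\to0$ and $\bar\mu>n$, then
\[
\frac{2nM}p\to\Theta:=\sup_{y\ge1}\frac1y\Big(\frac n{\bar\mu}+\frac{y^\theta-1}\theta\Big)>\frac n{\bar\mu}.
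\]
\end{proposition}

\begin{proof}
Let $J=\lfloor p\rfloor$ and $\phi=\varphi_J(2^{J+2}\cdot)$. This function is supported in $B_{1/2}$, and it satisfies $\|\phi\|_{H^{n/2}}^2\le C/p$ and $\|\phi\|_{L^p}\ge1/C$. Testing $E$ with $\phi((x-e_1)/s)$ for $s=(1+c_+)^{-1/(2\gamma)}$ gives $1/M\le Cs^{-2\sigma}/p$. This is the first claim.

Let $\nu\to0$ and fix $y\ge1$. Let $B$ be the ball with center $e_1$ and radius $\frac14y^{-p/(2n)}$. On $B\times B$ we have $\ts\le1$ and $e^{2nK/p}\ge y$. Taking $f=1_B$ in \eqref{M} and using Lemma \ref{green}, we get
\[
M\ge\zeta(B)^{2/p}\Big(\frac{Ae^{-\nu}}{2\nu}+\frac{y^{p\delta/n}-1}{2\delta}-C\Big),\qquad\zeta(B)^{2/p}\to\frac1y .
\]
The choice $y=1$ gives the second claim. General $y$ gives $\liminf2nM/p\ge\Theta$.

Now let $\bar\mu>n$, so that $\nu\ge n/p$. The function defining $\Theta$ has derivative $1-n/\bar\mu>0$ at $y=1$, so $\Theta>n/\bar\mu$. Where $K\ge0$ we have $\ts\le1$, and
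\[
G\le\frac A{2\nu}+\frac{e^{2\delta K}-1}{2\delta}+C.
\]
Where $K\le0$, the kernel $k$ is bounded and $G\le(\frac A{2\nu}+C)e^{-n\ts/p}$. Both bounds give $\frac{2n}pG\le(\Theta+o(1))e^{2nK/p}$ uniformly, and \eqref{HLS} finishes the proof.
\end{proof}

\subsection{The case of bounded $\lambda$}

\begin{proposition}\label{bounded}
Suppose that $\lambda$ is bounded. Then $\nu\to0$, $\bar\mu\le n$, $\lambda\asymp\mu^2$, $p/M\to2\bar\mu$, and $\lambda\int V^p=2\mu(1+o(1))$. Along a subsequence, the following holds.
\begin{enumerate}
\item[(a)] If $\bar\mu>0$, then $g_\ve:=\log\rho_\ve+\mu_\ve|t|$ converges uniformly to $\log\bar\rho+\bar\mu|t|$. Here $\bar\rho$ solves \eqref{MF} with $\mu=\bar\mu$ and minimizes $\mathcal F_{\bar\mu}$ in $\mathcal P_{\bar\mu}$.
\item[(b)] If $\bar\mu=0$, then $4\mu^{-1}\cosh^2(\mu t/2)\rho_\ve\to1$ uniformly, after translations in $t$.
\end{enumerate}
\end{proposition}

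\begin{proof}
\emph{Step 1: comparison with a function of $t$.} By \eqref{basic} we have $c\to0$, so $\nu\to0$ and $V>0$. From $1=V(e_1)\le\frac\lambda p\|G(e_1,\cdot)\|_1$ we get $\nu^2\le C\lambda/p$. Write
\[
V=U+\frac\lambda pR*V^{p-1},\qquad U=U(t):=\frac{A\lambda}pg_\nu*V^{p-1}.
\]
Since $|U'|\le\nu U$, we have $|R|*U\le CU$. Iterating $V\le U+\frac\lambda p|R|*V$ gives $V\le CU$, and therefore
\begin{equation}\label{VU}
|V/U-1|\le C/p .
\end{equation}
The function $-U''+\nu^2U$ is the spherical mean of $\frac{A\lambda}pV^{p-1}$, so $|U''|\le C\lambda/p$. The nonnegative function $y=p(\sup U-U)$ thus satisfies $y(t)+y(-t)\le2y(0)+C\lambda t^2$, and $y(0)\le C$. We conclude that $V^p\ge1/C$ for $|t|\le\lambda^{-1/2}$.

\emph{Step 2: tightness.} Let $T\ge1$. Apply \eqref{second} to $\phi(\sqrt\lambda\,t/T)$, where $\phi\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. By \eqref{L0}, the left-hand side is at most $C\sqrt\lambda\,(1/T+T/p)$. Hence
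\begin{equation}\label{tight}
\rho\big(\{|t|>2T\lambda^{-1/2}\}\big)\le C(1/T+T/p),
\end{equation}
and in particular $\int V^p\asymp\lambda^{-1/2}$. Next,
\begin{equation}\label{U0}
1+o(1)=U(0)=\frac{A\lambda}{2\mu}\int e^{-\nu|t|}V^{p-1}.
\end{equation}
By Step 1, the right-hand side is at least $\sqrt\lambda/(C\mu)$. By H\"older's inequality, it is at most $C(\sqrt\lambda/\mu)^{1+1/p}$. So $\lambda\asymp\mu^2$.

\emph{Step 3: decay.} By \eqref{VU} and H\"older's inequality with exponents $\frac p{p-2}$ and $\frac p2$,
\[
U'(s)+\nu U(s)=\frac{A\lambda}p\int_{\{t>s\}}e^{-\nu(t-s)}V^{p-1}\le C\nu\,\rho(\{t>s\})^{1/2}\sup_{[s,\infty)}U .
\]
By \eqref{tight}, there is $T$ such that the right-hand side is at most $\frac\nu2\sup_{[s,\infty)}U$ for $s\ge T/\mu$. As $U\to0$ at infinity, $U$ attains its supremum over $[s,\infty)$. The inequality gives $U'<0$ at any point where it does, so that point is $s$. Thus $U'\le-\frac\nu2U$ for $s\ge T/\mu$. The other end is treated in the same way, and we obtain
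\begin{equation}\label{decay}
V^p\le Ce^{-\mu|t|/2},\qquad\rho\le C\mu e^{-\mu|t|/2}.
\end{equation}
Now \eqref{U0} gives $\lambda\int V^p=2\mu(1+o(1))$, and \eqref{basic} gives $p/M\to2\bar\mu$. Proposition \ref{energy} then excludes $\bar\mu>n$.

\emph{Step 4: the limit.} We have $|V(y)/U(x)-1|\le C(1+\ts)e^{\nu\ts}/p$ and $|V^{p-2}-V^p|\le C/p$. Moreover $R\to k$ in $\mathcal A$. Hence, uniformly on $\CC$,
\[
p\log\frac VU=\frac{\lambda R*V^{p-1}}U+o(1)=2\mu\,k*\rho+o(1).
\]
Up to a constant factor, $e^{\nu|t|}U(t)$ is the mean of $e^{\mu(|t|-|t-t'|)/p}$ against the probability density proportional to $V^{p-1}$. The exponent is bounded by $\mu|t'|/p$. By \eqref{decay} we may expand the exponential and replace this density by $\rho$. This gives, uniformly on $\CC$,
\begin{equation}\label{approx}
\log\rho+\mu|t|=2\mu\,k*\rho+\mu\int(|t|-|t-t'|)\rho(y)\,d\zeta(y)+C_\ve+o(1).
\end{equation}
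The quantity $C_\ve-\log\mu$ is bounded because $\rho(e_1)\asymp\mu$.

Let $\bar\mu>0$. By \eqref{decay}, the two integrals in \eqref{approx} are bounded and equicontinuous, and they converge as $t\to\pm\infty$ uniformly in $\ve$. So a subsequence of $g_\ve$ converges uniformly, and the limit solves \eqref{MF}. Given any element of $\mathcal P_{\bar\mu}$, multiply it by $e^{(\bar\mu-\mu_\ve)|t|}$ and renormalize. The result is a competitor for $I$. Passing to the limit with Lemma \ref{analytic} shows that $\bar\rho$ minimizes $\mathcal F_{\bar\mu}$.

If $\bar\mu=0$, the term $2\mu\,k*\rho$ tends to zero. The same compactness argument applies to $\rho/\mu$ in the variable $s=\mu t$. The limit is a probability density on $\R$ with $(\log\bar\rho)''=-2\bar\rho$, hence a translate of $1/(4\cosh^2\frac s2)$.
\end{proof}

\subsection{The case $\lambda\to\infty$}

\begin{proposition}\label{conc}
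Suppose that $\lambda\to\infty$. Put $r=\lambda^{-1/(2\gamma)}$, $\eta_\ve(x)=p(V(e_1+rx)-1)$ and $N=r^{-n}\int|V|^p$. Then $\eta_\ve\to\eta_0(s_n\cdot)$ locally uniformly, where $s_n>0$ depends only on $n$. Moreover $N\to2n$ and
\begin{equation}\label{tight2}
\lim_{T\to\infty}\liminf_{\ve\to0}\rho(B_{Tr}(e_1))=1 .
\end{equation}
Finally, $\liminf p/M\ge2n$ and $\bar b\le0$.
\end{proposition}

\begin{proof}
By \eqref{basic} and Proposition \ref{energy}, $c_+r^{2\gamma}\le1/p$ and
\begin{equation}\label{N}
N^{1-2/p}=r^{2\sigma}\frac pM\le C\Big(\frac{1+c_+}\lambda\Big)^{\sigma/\gamma}\le C .
\end{equation}
Let $f=|V|^{p-2}V$ and $\iota=n/p-2\delta=o(1)$. Then $\lambda\|f\|_{p'}=r^{-\iota}N^{1/p'}$. For a kernel $F$, write $\Delta_xF=F(e_1+rx,\cdot)-F(e_1,\cdot)$, where $x$ stays in a fixed compact set. With this notation $\eta_\ve(x)=\lambda\int f\,\Delta_xG$.

\emph{Step 1: we claim that $\lambda\|f\|_{p'}\|\Delta_x(G-R_\delta)\|_p\to0$.} Suppose first that $c\to0$. Proposition \ref{energy} and \eqref{N} give $N^{1/p'}\le C\min\{1,\mu\}r^{2\sigma}$. Since $2\sigma-\iota=n/p$, it follows that $\lambda\|f\|_{p'}\le C\min\{1,\mu\}$. By Lemma \ref{green}, $\|\Delta_x(G-R_\delta)\|_p\le Cr\mu^{-1/p}+o(1)$, and the claim follows.

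Suppose next that $c\ge c_0>0$, and put $w=1+|\xi|+\ell$. The symbol of $G-R_\delta$ is
\[
-\frac c{P_\ell(P_\ell+c)}+\frac{1_{\ell=0}}{\xi^2+\delta^2}.
\]
For $w\le2$ it is bounded, since $G$ and $R_\delta$ have bounded symbols. So its modulus is at most
\[
Cw^{-2\gamma}(cw^{-2\gamma})^{1/(2n)}+Cw^{-2}1_{\ell=0}.
\]
Consider a symbol of modulus at most $1$ supported in $2^j\le w<2^{j+1}$, and let $F$ be its kernel. The spectral expansion gives
\[
\|\Delta_xF\|_\infty\le C2^{jn}\min\{1,2^jr\},\qquad\|\Delta_xF\|_2\le C2^{jn/2}\min\{1,2^jr\}.
\]
Hence $\|\Delta_xF\|_p\le C2^{jn/p'}\min\{1,2^jr\}$. If only $\ell=0$ occurs, $n$ may be replaced by $1$ in these bounds. Summing over $j$ and using $2\gamma-n/p'=\iota$, we get
\[
\|\Delta_x(G-R_\delta)\|_p\le Cr^\iota(cr^{2\gamma})^{1/(2n)}+Cr^{1/2}=o(r^\iota).
\]
This proves the claim.

\emph{Step 2: the limit profile.} For $x'$ near $e_1$, the gradient of $R_\delta(x',y)$ in $x'$ is $O(|x'-y|^{-1-2\delta})$ when $|y-e_1|\le\frac12$, and $O(e^{-\ts/2})$ otherwise. So for large $T$ the $L^p$ norm of $\Delta_xR_\delta$ outside $B_{Tr}(e_1)$ is at most $Cr^\iota T^{-1/2}+Cr$. Inside this ball we use $\lambda r^n=r^{2\delta}$ and the convergence
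\[
r^{2\delta}\Delta_xR_\delta(e_1+ry)\to\log\frac{|y|}{|x-y|}\qquad\text{in }L^1(B_T,dy),
\]
which is uniform in $x$. Altogether,
\[
\eta_\ve(x)=\frac1{|\Sp^{n-1}|}\int_{B_T}\log\frac{|y|}{|x-y|}f(e_1+ry)\,dy+O(T^{-1/2})+o(1).
\]
Since $|f|\le1$, the integrals are locally bounded and equicontinuous in $x$ for each $T$. So a subsequence of $\eta_\ve$ converges locally uniformly to a function $\eta\le0=\eta(0)$. By \eqref{N} we have $e^\eta\in L^1$. Letting $T\to\infty$, we see that Theorem \ref{Xu} applies with $C_1=1/|\Sp^{n-1}|$. Thus $\eta=\eta_0(s_n\cdot)$, where $s_n$ is determined by $\int e^\eta\,dx=2n|\Sp^{n-1}|$.

\emph{Step 3: no mass is lost.} Apply \eqref{second} to $\phi=|x|^\delta\varphi_J((x-e_1)/r)$ with $J$ fixed. Since $c_+r^{2\gamma}\to0$, we have $\langle\phi,L\phi\rangle\le r^{2\delta}(C/J+o(1))$. By Step 2, $\lambda\int|V|^{p-2}\phi^2\ge r^{2\delta}/C$. This proves \eqref{tight2}, and hence $N\to2n$. Now \eqref{N} gives $\liminf p/M\ge2n$. If $\bar b>-\infty$, then Proposition \ref{energy} gives $\bar\mu\ge n$.
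\end{proof}

\section{The borderline case}\label{s:border}

In this section $\bar b=0$. Here the limit equation is conformally invariant, and the profile is selected by terms of order $|b|+\sigma$.

\subsection{A necessary condition for concentration}

\begin{proposition}\label{noconc}
If $\bar b=0$ and $\lambda\to\infty$, then $\tau\to-\infty$.
\end{proposition}

\begin{proof}
Suppose that $b\ge-C_0\sigma$ along a subsequence. Put $s=|b|+\sigma$, so that $s\to0$ and $|\alpha|\le s$. Define the kernel $Z$ by
\[
\tilde G=e^{(2nK+sZ)/p}.
\]

\emph{Step 1: bounds for $Z$.} Let $X(k)=\frac\nu{A\delta}(e^{2\delta k}-1)$. Then $1+X\ge\frac12$, and $\ts e^{|\alpha|\ts}|X|\le C/p$ by the bounds on $k$ in Section \ref{s:prelim}. Lemma \ref{green} gives
\[
e^{\nu\ts}\tilde G=1+e^{-\alpha\ts}X+O(s/p^2)=(1+X)(1+O(s/p)).
\]
Therefore
\[
sZ=b\ts+\Xi(k)+O(s),\qquad\Xi(k):=p\log(1+X(k))-2nk .
\]
We have $\Xi(0)=0$. Using $X'=2\delta X+2\nu/A$ and $n-p\delta=p\sigma$, we find
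\[
\Xi'(k)=-2\,\frac{b'+\sigma pX}{1+X},\qquad b':=n-\frac\mu A=b+O(s/p).
\]
The function $pX$ is increasing and converges locally uniformly to $2nk$. It also satisfies $p|X|/(1+X)\le C|k|$, so $|\Xi|\le Cs(1+k^2)$. Since $b\ge-C_0\sigma$, there is a fixed $k_1$ such that $b'+\sigma pX\ge s/2$ for $k\ge k_1$. Thus $\Xi$ decreases on $[k_1,\infty)$, and on each bounded subinterval $\Xi'\le-s/2$ for small $\ve$. Consequently, for each $D>0$ there is $k_2\ge1$ such that, for small $\ve$,
\begin{equation}\label{Z}
-C(1+\ts+k^2)\le Z\le C+\ts-D\,1_{\{k\ge k_2\}},
\end{equation}
with $C$ independent of $D$.

\emph{Step 2: convexity.} Let $f=\rho^{1/p'}$, and consider the convex function
\[
F(a)=p\log\langle f,e^{(2nK+aZ)/p}*f\rangle,\qquad0\le a\le\tfrac12 .
\]
By \eqref{HLS}, $F(0)\le p\log H_p$. Next, $f$ maximizes $\langle f,\tilde G*f\rangle$ among functions of unit $L^{p'}$ norm. Compare it with $f_0=\rho_0^{1/p'}$, and apply Jensen's inequality for the probability density $H_p^{-1}e^{2nK/p}f_0(x)f_0(y)$. With the lower bound in \eqref{Z}, this gives $F(s)\ge p\log H_p-Cs$. By convexity,
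\[
F(\tfrac12)\ge p\log H_p-C\ge-C.
\]

Now $e^{F(1/2)/p}$ is the mean of $\big(e^{2nK+Z/2}/(\rho(x)\rho(y))\big)^{1/p}$ against $\rho\otimes\rho$. By Jensen's inequality, for $p\ge4$,
\begin{equation}\label{four}
1/C\le e^{F(1/2)/4}\le\langle\rho^{3/4},e^{nK/2+Z/8}*\rho^{3/4}\rangle .
\end{equation}
On $\{k\ge k_2\}$ we have $\ts\le1$. By \eqref{Z} and \eqref{HLS} with exponent $4$, this set contributes at most $Ce^{-D/8}$ to \eqref{four}. On its complement the kernel is at most $C(k_2)e^{-\ts/8}$. By \eqref{tight2}, $\rho^{3/4}$ is the sum of a function tending to zero in $L^1$ and one tending to zero in $L^{4/3}$. So Young's inequality shows that the complement contributes $o(1)$. For large $D$ this contradicts \eqref{four}.
\end{proof}

\subsection{A finite-dimensional reduction}

The barycenter $\mathcal B(a)=\int Y\rho_a$ is a diffeomorphism of the open unit ball of $\R^{n+1}$. Indeed, it commutes with orthogonal maps, and $\mathcal B(se_1)\cdot e_1$ goes from $0$ to $1$ as $s$ does. The derivative of this function is $n$ times the covariance of $Y_1$ and $Y_1/(1-sY_1)$ under $\rho_{se_1}$, which is positive.

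For $\rho=e^{g-\mu|t|}$, consider the following system in the unknowns $(g,l_0,l)\in L^\infty(\CC)\times\R\times\R^{n+1}$:
\begin{equation}\label{system}
\Phi(g,\q)=l_0+l\cdot Y,\qquad\int\rho=1,\qquad\int Y\rho=\mathcal B(a).
\end{equation}
If $\sigma=b=0$ and $1/p>0$, then $\tilde G=e^{2nK/p}$. By \eqref{HLS}, the density $\rho_a$ then solves \eqref{system} with $l=0$. By continuity it also does so at $\q=0$.

\begin{lemma}\label{IFT}
Fix $a_0<1$. For $|a|\le a_0$ and small $\q$, system \eqref{system} has exactly one solution in a neighborhood, of size independent of $(a,\q)$, of the solution just described at $\q=0$. This solution $g(a,\q)$ is real-analytic in $(a,\q)$ and $O(n)$-equivariant.
\end{lemma}

\begin{proof}
By \eqref{Phi0}, the derivative of $\Phi$ in $g$ at $\q=0$, $\rho=\rho_a$ is minus the identity plus a compact operator. So the linearization of \eqref{system} is Fredholm of index zero. An element $(\phi,\dot l_0,\dot l)$ of its kernel satisfies
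\[
-\phi+2nK*(\rho_a\phi)={\rm const}+\dot l\cdot Y,\qquad\int\phi\rho_a=0,\qquad\int Y\phi\rho_a=0 .
\]
Hence $\int\phi^2\rho_a=2n\langle\rho_a\phi,K*(\rho_a\phi)\rangle$.

Map $\rho_a\,d\zeta$ conformally to the uniform probability measure on $\Sp^n$. On functions of mean zero, the right-hand side becomes the quadratic form of the kernel $-2n\log|\xi-\xi'|$. By the Funk-Hecke formula, its eigenvalue on spherical harmonics of degree $j\ge1$ is $n!\,\Gamma(j)/\Gamma(n+j)$. This equals $1$ for $j=1$ and is smaller for $j\ge2$. So $\phi$ corresponds to a harmonic of degree one, that is, $\phi=w\cdot\nabla_a\log\rho_a$ for some $w\in\R^{n+1}$. The last constraint reads $D\mathcal B(a)w=0$, so $\phi=0$. Then $\dot l_0=0$ and $\dot l=0$. The lemma follows from Lemma \ref{analytic} and the analytic implicit function theorem.
\end{proof}

Now restrict $a$ to $\R^n\times\{0\}$. Then $\rho_a\,d\zeta$ is a dilation of $m_0(\cdot-z)$, where $z=a/\sqrt{1-|a|^2}$. Put
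\[
\vartheta=\tfrac12\log(1+|z|^2)=-\tfrac12\log(1-|a|^2).
\]
By $O(n)$-invariance, $j(\vartheta,\q):=I(g(a,\q),\q)$ is a real-analytic function of $(\vartheta,\q)$, including at $\vartheta=0$.

\begin{lemma}\label{reduced}
There are real-analytic functions $\mathcal J$ and $\mathcal T$ of $(\vartheta,\q)$ such that
\[
\partial_\vartheta j=\mathcal J\cdot(\sigma\mathcal T-b),\qquad\mathcal J(\vartheta,0)=1,\qquad\mathcal T(\vartheta,0)=\tau_n-\Upsilon(e^{2\vartheta}-1).
\]
\end{lemma}

\begin{proof}
If $\sigma=b=0$, then $j=\frac p2(H_p-1)$ does not depend on $\vartheta$. This holds for $1/p>0$, and hence for all small $1/p$ by analyticity. So $\partial_\vartheta j=bj_1+\sigma j_2$ with analytic $j_1$ and $j_2$.

At $1/p=0$ we have $\nu=0$ and $\delta=-\sigma$. By Lemma \ref{green},
\[
\frac RA-\frac\ts2=K-\sigma\Big(K^2-\frac{\ts^2}4\Big)+O(\sigma^2).
\]
Insert this in \eqref{Phi0} and differentiate $j$ in $b$ and $\sigma$ at $\q=0$. The variation of $\rho$ does not contribute, because $\rho_a$ solves \eqref{MF} and the mass is fixed. We find
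\[
\partial_bj=-\langle\rho_a,K*\rho_a\rangle,\qquad\partial_\sigma j=-n\Psi(\vartheta),\qquad\Psi(\vartheta):=\langle\rho_a,(K^2-\tfrac14\ts^2)*\rho_a\rangle .
\]
By Lemma \ref{integral}, $j_1(\vartheta,0)=-1$ and $j_2(\vartheta,0)=\tau_n-\Upsilon(e^{2\vartheta}-1)$. Take $\mathcal J=-j_1$ and $\mathcal T=-j_2/j_1$.
\end{proof}

Define $\tau_*(1/p,\sigma)$, by the implicit function theorem, as the solution near $\tau_n$ of
\[
\tau_*=\mathcal T\big(0,(1/p,\sigma,\sigma\tau_*)\big).
\]
It is real-analytic and $\tau_*(0,0)=\tau_n$. For small $\q$ the function $b-\sigma\mathcal T(0,\q)$ is increasing in $b$. Hence \eqref{threshold} is equivalent to $\tau\ge\mathcal T(0,\q)$.

\begin{proposition}\label{select}
Suppose that $\bar b=0$, $\tau\to\bar\tau$, and $\lambda$ is bounded. Then $\bar\tau>-\infty$. Along a subsequence, for small $\ve$, the extremal is radial if and only if \eqref{threshold} holds. After a dilation and an orthogonal transformation, the limit in Proposition \ref{bounded} satisfies $\bar\rho\,d\zeta=m_0(\cdot-z)$, with $z$ as in Theorem \ref{main}.
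\end{proposition}

\begin{proof}
Translate in $t$ so that $\int\rho_\ve\tanh t=0$. By \eqref{decay} these translations are bounded, so Proposition \ref{bounded}(a) remains valid. By \eqref{MF2} and Theorem \ref{Xu}, $\bar\rho=\rho_{\bar a}$ for some $\bar a$. The points $a_\ve=\mathcal B^{-1}(\int Y\rho_\ve)$ lie in $\R^n\times\{0\}$ and converge to $\bar a$. Fix $a_0\in(|\bar a|,1)$.

The function $g_\ve$ solves \eqref{system} with $a=a_\ve$ and $l=0$. By Lemma \ref{IFT}, $g_\ve=g(a_\ve,\q_\ve)$ for small $\ve$. In particular, the extremal is radial if and only if $a_\ve=0$.

Every $g(a,\q_\ve)$ is a competitor for $I$, so the value $\vartheta_\ve$ associated with $a_\ve$ maximizes $j(\cdot,\q_\ve)$ over the range $|a|\le a_0$. On this range $\mathcal J>0$ and $\partial_\vartheta\mathcal T<0$ for small $\ve$. Lemma \ref{reduced} leaves two possibilities:
\[
\vartheta_\ve=0\ \text{ and }\ \tau\ge\mathcal T(0,\q_\ve),\qquad\text{or}\qquad\vartheta_\ve>0\ \text{ and }\ \tau=\mathcal T(\vartheta_\ve,\q_\ve)<\mathcal T(0,\q_\ve).
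\]
This proves the criterion for symmetry. Letting $\ve\to0$ gives $\bar\tau>-\infty$ and $\Upsilon(|z|^2)=(\tau_n-\bar\tau)_+$.
\end{proof}

\section{Proof of the theorems}\label{s:proof}

Propositions \ref{bounded}, \ref{conc}, \ref{noconc} and \ref{select} show that
\begin{equation}\label{alt}
\lambda\to\infty\ \text{ if }\bar\tau=-\infty,\qquad\lambda\text{ is bounded if }\bar\tau>-\infty .
\end{equation}
Here we use that $\bar b>0$ implies $\bar\tau=+\infty$, and that $\bar b<0$ implies $\bar\tau=-\infty$.

\begin{proof}[Proof of Theorem \ref{sym}]
If the theorem fails, there is a sequence of extremals with $p\to\infty$, each of which violates it. We may assume that $b$ and $\tau$ converge.

If $\bar\tau=-\infty$, then \eqref{threshold} eventually fails, and by \eqref{tight2} the extremals are eventually nonradial. This is a contradiction. If $\bar\tau>-\infty$ and $\bar b=0$, we contradict Proposition \ref{select}.

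It remains to treat $\bar b>0$. Then \eqref{threshold} eventually holds, so the extremals are nonradial. Since reflections generate $O(n)$, we may rotate so that $V$ differs from its reflection $V^\sharp$ in $\{x_1=0\}$. Let $\phi_\ve=(V-V^\sharp)/\|V-V^\sharp\|_\infty$. The kernel $g_\nu$ annihilates odd functions, so
\[
\phi_\ve=R*(W_\ve\phi_\ve),
\]
where $W_\ve$ lies between $\frac{p-1}p\lambda V^{p-2}$ and $\frac{p-1}p\lambda(V^\sharp)^{p-2}$. If $\bar b=n$, then $0\le W_\ve\le\lambda\to0$, which contradicts $\|\phi_\ve\|_\infty=1$.

If $\bar b<n$, then $\bar\rho$ is radial by Lemma \ref{odd}. Proposition \ref{bounded} then gives $W_\ve\to2\bar\mu\bar\rho$ uniformly. Moreover $R\to k$ in $\mathcal A$, and $\phi\mapsto k*(\bar\rho\phi)$ is compact on $L^\infty$. So a subsequence of $\phi_\ve$ converges uniformly to a nonzero odd solution of $\phi=2\bar\mu\,k*(\bar\rho\phi)$. This contradicts Lemma \ref{odd}.
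\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove the convergence of the profiles, together with that of the densities $\rho$ in $L^1$ (in the variables of the statement) and of the energies. Each of these assertions says that a distance, minimized over the allowed normalizations, tends to zero. So it is enough to argue along subsequences.

In case (i), $\lambda$ is bounded by \eqref{alt}. If $\bar b>0$, Lemmas \ref{unique} and \ref{odd} show that $\bar\rho$ is the unique radial solution of \eqref{MF}, up to dilation. This also proves the existence and uniqueness of $\eta_{\bar b}$, so that $\bar\rho\,d\zeta=m_{\bar b}$ after a dilation. If $\bar b=0$, we use Proposition \ref{select} instead. Now
\[
u^p=|x|^{-\mu}V^p={\rm const}\cdot e^{g_\ve}\max\{1,|x|\}^{-2\mu}.
\]
So the convergence of $g_\ve$ gives the stated limit, once $u$ is multiplied by a factor $1+O(1/p)$. Furthermore $pQ[\tilde u]\to2\bar\mu\Lambda_{n/2}=\kappa_{\bar b}$.

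Case (iii) follows in the same way from Proposition \ref{bounded}(b), and there $pQ[\tilde u]=2\mu\Lambda_{n/2}(1+o(1))$.

In case (ii), we replace $\tilde u$ by $\tilde u(r\,\cdot/s_n)$ and take $x_\ve=s_ne_1/r$. Since $p\delta r\to0$, Proposition \ref{conc} gives the stated limit. It also gives $pQ[\tilde u]=s_n^{2\delta}\Lambda_\gamma N\to\kappa_0$.

We turn to $\mathcal E_\ve$. Let $\phi$ be one of the perturbations in the statement, and put $w=\phi/\tilde u$ on its support and $w=0$ elsewhere. The Euler-Lagrange equation gives
\[
\mathcal E_\ve(\phi)=\frac p2\log\Big(1+\frac2p\int w\rho+\frac1p\,\frac{Q[\phi]}{pQ[\tilde u]}\Big)-\log\int\Big|1+\frac wp\Big|^p\rho .
\]
In each case $w$ converges uniformly to $v$ in the appropriate variable. So it only remains to find the limit of $Q[\phi]$.

In case (ii), the Hardy term is $O(|c|r^{2\gamma})=o(1)$, and $Q[\phi]\to\|(-\Delta)^{n/4}v\|_{L^2}^2$.

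In case (iii), the function on $\CC$ associated with $\phi$ is $e^{\nu t}v(\mu t)$. By \eqref{L0}, $Q[\phi]=\mu\Lambda_{n/2}(\int(v')^2+o(1))$.

In case (i) we absorb the translation by $z$ into $v$, and the function on $\CC$ is $e^{\nu t}v$. Let $\bar v$ be the spherical mean of $v$. The functions $\partial_tv$ and $v-\bar v$, with all their derivatives, are $O(e^t)$ as $t\to-\infty$ and vanish for large $t$. So the Fourier transforms of the modes $\ell\ge1$ of $e^{\nu t}v$, and $(\nu-i\xi)$ times that of the radial mode, decay rapidly in $|\xi|+\ell$, uniformly for small $\nu$. By \eqref{L0} and dominated convergence, $Q[\phi]$ has a limit that does not depend on how $(\delta,\nu)$ tends to $0$. The choice $\nu=\delta$, that is $\alpha=0$, identifies this limit as $\|(-\Delta)^{n/4}v\|_{L^2}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{const}]
By \eqref{M}, $pS=(\Lambda_{n/2}+o(1))\,p/M$. Let $\bar b\ge0$. If $\lambda$ is bounded, then $p/M\to2\bar\mu$ by Proposition \ref{bounded}. If $\lambda\to\infty$, then $\bar\mu=n$, and the same limit follows from Propositions \ref{energy} and \ref{conc}.

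If $\bar b<0$, Proposition \ref{energy} gives $pS\to\kappa_0/\Theta$ with $\theta=1/(1+\chi)$. For $0<\theta<1$, the supremum defining $\Theta$ is attained at $y^\theta=1+q/\chi$ and equals $y^{\theta-1}=(1+q/\chi)^{-\chi}$. It equals $e^{-q}$ for $\theta=0$ and $1$ for $\theta=1$.
\end{proof}

\appendix
\section{An explicit integral}

\begin{lemma}\label{integral}
In the notation of Lemma \ref{reduced}, $\langle\rho_a,K*\rho_a\rangle=\vartheta+{\rm const}$ and $-n\Psi'(\vartheta)=\tau_n-\Upsilon(w)$, where $w=|z|^2=e^{2\vartheta}-1$.
\end{lemma}

\begin{proof}
Let $X$ and $X'$ be independent random points with law $m_0$. By \eqref{eta} and the inversion symmetry of $m_0$, we have $\mathbb E\log|X-z|=\frac12\log(1+|z|^2)=\vartheta$. This gives the first claim. Since $K^2-\frac14\ts^2=\log\frac{|x|}{|x-y|}\log\frac{|y|}{|x-y|}$, it also gives
\[
\Psi=\vartheta^2-\mathbb E\big[\log|X-z|\,\log(1+|X|^2)\big]+{\rm const}.
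\]
Put $y=w/(1+w)$. For small $s>0$ and $s'$, Feynman's parametrization, Euler's integral for ${}_2F_1$ and Pfaff's transformation give
\begin{align*}
\mathbb E\big[|X-z|^{-2s}(1+|X|^2)^{-s'}\big]&=C(s,s')\,{}_2F_1(s,\tfrac n2+s+s';\tfrac n2;-w)\\
&=C(s,s')\,e^{-2s\vartheta}\,{}_2F_1(s,-s-s';\tfrac n2;y),
\end{align*}
where
\[
C(s,s')=\frac{\Gamma(n)\Gamma(\frac n2-s)\Gamma(\frac n2+s+s')}{\Gamma(\frac n2)^2\,\Gamma(n+s')}.
\]
Comparing the coefficients of $ss'$, we find
\[
2\,\mathbb E\big[\log|X-z|\log(1+|X|^2)\big]=\psi'(\tfrac n2)+2\vartheta\big(\psi(n)-\psi(\tfrac n2)\big)-T(y),\qquad T(y):=\sum_{j\ge1}\frac{(j-1)!\,y^j}{j\,(n/2)_j}.
\]
The beta integral shows that $(1-y)T'(y)=\int_0^1s^{n/2-1}(1+ws)^{-1}\,ds$. Since $dy/d\vartheta=2(1-y)$, we obtain
\[
\Psi'(\vartheta)=\log(1+w)-\psi(n)+\psi(\tfrac n2)+\int_0^1\frac{s^{n/2-1}}{1+ws}\,ds=\frac{\Upsilon(w)-\tau_n}n .
\]
In the last step we used $\log(1+w)=\int_0^1\frac{w\,ds}{1+ws}$ and $\psi(\frac n2)+\frac2n=\psi(\frac n2+1)$.
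\end{proof}

\end{document}
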